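# A sharp Bichteler–Dellacherie theorem without probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous adapted process on a Souslin space is a semimartingale under some probability if and only if no sequence of its elementary integrals, with integrands bounded by one, tends to $+\infty$ at every point. More precisely, we characterise the sets that are null under all semimartingale measures and prove an exact duality for the mean variation. The characterisation fails for processes with jumps. We also construct a Borel set of continuous paths that is null under every local martingale measure and has Vovk outer measure one.

## 1. Introduction

Let $\Omega$ be an analytic subset of a Polish space, and let $(\mathcal F_t)_{0\le t\le1}$ be a filtration of countably generated sub-$\sigma$-algebras of its Borel $\sigma$-algebra. Let $f$ be an adapted càdlàg $\mathbb R^d$-valued process. Any Borel set of paths with its natural filtration is an example. No probability is given.

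Let $\mathcal H$ be the set of integrands $H=\sum_i h_i1_{(t_i,t_{i+1}]}$ with deterministic dates $0=t_0<\dots<t_k=1$, where $h_i$ is $\mathcal F_{t_i}$-measurable and $|h_i|\le1$. The *gains* of $H$ are
$$G_{s,t}(H)=\int_s^tH\,df,\qquad G(H)=G_{0,1}(H).$$
A probability $P$ is a *semimartingale measure* if $f$ is a semimartingale in the usual $P$-augmentation of the filtration. For bounded $f$, the *mean variation* is
$$\operatorname{Var}(P)=\sup_{H\in\mathcal H}E_PG(H).$$

We use two classical facts [8].

* Under a semimartingale measure, $\{G(H):H\in\mathcal H\}$ is bounded in probability.
* For bounded $f$, every $P$ with $\operatorname{Var}(P)<\infty$ is a semimartingale measure, and every semimartingale measure is equivalent to such a $P$.

### Previous results

Cassese [6, Theorem 5] proved a Bichteler–Dellacherie theorem with no given probability. He assumes that gains cannot be made *uniformly* large on certain sets on which $f$ is bounded. He obtains a probability $P$ and a nonnegative supermartingale $X$ such that $Xf$ is a quasimartingale. No regularity of $\Omega$ or of the paths is needed, but $X$ is shown to be nontrivial only under a further hypothesis involving a reference probability.

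His basic hypothesis cannot give a semimartingale measure. Take for $\Omega$ the continuous paths bounded by $1$ that have infinite $3$-variation. Every $G(H)$ vanishes somewhere on $\Omega$, yet $\Omega$ carries no semimartingale law.

Later work concerns martingale measures. On $C([0,1],\mathbb R^d)$, with coordinate process $S$, a *simple capital process* has the form
$$X_t=\lambda+\sum_iF_i\cdot(S_{\tau_{i+1}\wedge t}-S_{\tau_i\wedge t}).$$
Here the $\tau_i$ are increasing stopping times, only finitely many of which are below $1$ on each path, and $F_i$ is bounded and $\mathcal F_{\tau_i}$-measurable. Vovk's outer measure [11], in the version of Perkowski and Prömel [10], is
$$\overline P(A)=\inf\{\lambda:\ \text{there are simple capital processes }X^n\ge0\text{ with }X_0^n=\lambda,\ \liminf_nX^n_1\ge1_A\}.$$
It dominates every local martingale measure. Duality with martingale measures is known in the following cases.

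* It holds for time-superinvariant sets and related claims [11, 4].
* With one limit inferior, it holds on $\sigma$-compact path spaces for claims that are limits inferior of continuous functions (Bartl, Kupper, Prömel and Tangpi [2]).
* It holds for Borel claims when limits inferior may be iterated transfinitely, as proposed by Vovk [12]. This is due to Bartl, Kupper and Neufeld [1] and to Cheridito, Kiiski, Prömel and Soner [7], under compactness or moment assumptions.

In the setting of [7], which has càdlàg paths and static options, one limit is shown not to suffice in general. For Borel sets of continuous paths, [2, §2.1] records that only the inequality $\sup_QQ(A)\le\overline P(A)$ is known.

### New results

**Theorem A.** *Let $f$ be continuous and let $A\subset\Omega$ be analytic. The following are equivalent.*

1. *$P(A)=0$ for every semimartingale measure $P$.*
2. *There are $H^n\in\mathcal H$ with $G(H^n)(\omega)\to+\infty$ for every $\omega\in A$.*

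*The sequence can be chosen so that, for each $\omega\in\Omega$, $\inf_tG_{0,t}(H^n)(\omega)\ge-1$ for all large $n$.*

Take $A=\Omega$. Replacing "uniformly" by "pointwise" in Cassese's hypothesis then gives a necessary and sufficient condition for $f$ itself to be a semimartingale under some probability. Neither a deflator nor a reference probability appears.

Call a sequence $(H^n)$ in $\mathcal H$ *admissible* if $\inf_{n,t,\omega}G_{0,t}(H^n)(\omega)>-\infty$.

**Theorem B.** *Let $f$ be continuous and bounded. For every bounded Borel function $\xi$,*
$$\inf\{c:\ c+\liminf_nG(H^n)\ge\xi\text{ on }\Omega\text{ for some admissible }(H^n)\}=\sup_P\big(E_P\xi-\operatorname{Var}(P)\big),$$
*where $P$ ranges over all probabilities on $\Omega$.*

Both theorems use one sequence of integrands with deterministic dates, whatever the Borel complexity of the data.

**Theorem C.**

(a) *If an analytic set $A\subset C([0,1],\mathbb R^d)$ is null under every semimartingale measure, then $\overline P(A)=0$.*

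(b) *There is a Borel set $A\subset C([0,1],\mathbb R)$ that is null under every local martingale measure and has $\overline P(A)=1$.*

Part (a) transfers every Borel almost sure property of all continuous semimartingales to typical price paths. Part (b) shows that the duality for $\overline P$ is false for Borel sets. It also applies to Vovk's original outer measure, which dominates $\overline P$. Both parts hold with the raw or the right-continuous filtration.

**Proposition D.** *The equivalence in Theorem A fails for some bounded càdlàg $f$.*

The main new step is Proposition 6, which reduces iterated limits inferior to one sequence. Lemma 2 is Choquet's capacitability argument, whose use in pathwise duality comes from [1, 7]. Pathwise inequalities like (2) below are standard; compare [5]. Lemma 8 adapts the rank analysis of Hechler forcing due to Baumgartner and Dordal [3]. We refer to [9] for descriptive set theory.

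## 2. Two preliminary lemmas

In Sections 2 and 3 we assume $|f|\le1$. Let $D_n=2^{-n}\mathbb Z\cap[0,1]$ and $D=\bigcup_nD_n$. Let $\mathcal H_n$ be the set of integrands in $\mathcal H$ with dates $D_n$.

For given dates $(t_i)$ put
$$\bar f=\sum_if_{t_i}1_{(t_i,t_{i+1}]},\qquad Q_t=\sum_i|f_{t_{i+1}\wedge t}-f_{t_i\wedge t}|^2.$$
Then
$$Q_t=|f_t|^2-|f_0|^2-2G_{0,t}(\bar f)\le1-2G_{0,t}(\bar f).\tag{1}$$
Suppose $H$ has these dates, $s$ is one of them, and $K_t=K_s+G_{s,t}(H)$. If $\psi'$ is $\kappa$-Lipschitz, Taylor's inequality gives
$$\psi(K_t)-\psi(K_s)\le G_{s,t}(\psi'(K)H)+\tfrac\kappa2(Q_t-Q_s),\tag{2}$$
where $\psi'(K)$ is evaluated at the left end of each trading interval.

**Lemma 1.** *For $H\in\mathcal H$ and $0<\varepsilon\le1$ there is $H^{[\varepsilon]}\in\mathcal H$, with the same dates, such that for all $t$*
$$G_{0,t}(H^{[\varepsilon]})\ge\max\Big\{-\frac1\varepsilon,\ \frac{G_{0,t}(H)-\varepsilon}{1+\varepsilon}\Big\}.$$

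*Proof.* Define $\psi$ by $\psi(0)=0$ and $\psi'(x)=(1+\varepsilon x)^+\wedge1$. Then $\psi(x)\ge\max\{x,-1/(2\varepsilon)\}$. With $K_t=G_{0,t}(H)$, inequalities (1) and (2) give
$$\psi(K_t)\le G_{0,t}(\psi'(K)H-\varepsilon\bar f)+\varepsilon/2.$$
Take $H^{[\varepsilon]}=(\psi'(K)H-\varepsilon\bar f)/(1+\varepsilon)$. ∎

Call a set *negligible* if $G(H^n)\to+\infty$ on it for some $H^n\in\mathcal H_n$. Given $H^{k,n}\in\mathcal H_n$, the integrand $L^n=\sum_{k=1}^n2^{-k}(H^{k,n})^{[1]}$ belongs to $\mathcal H_n$ and satisfies
$$G(L^n)\ge2^{-k-1}G(H^{k,n})-1\qquad(k\le n).\tag{3}$$
Hence countable unions of negligible sets are negligible.

**Lemma 2.** *Let $\xi$ be bounded and Borel, and let $c\in\mathbb R$. Let $\mathcal S$ be a family of subsets of $\Omega$ that is closed under increasing countable unions. Suppose $\mathcal S$ contains every set on which $c+G(H)\ge\xi$ for some $H\in\bigcup_n\mathcal H_n$. If $\Omega\notin\mathcal S$, then $E_P\xi-\operatorname{Var}(P)\ge c$ for some probability $P$.*

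*Proof.* Choose increasing countable algebras $\mathcal A_t$, $t\in D$, that generate $\mathcal F_t$. Let $\mathcal H^0$ be the convex set of integrands in $\bigcup_n\mathcal H_n$ whose coefficient at each date $t$ is $\mathcal A_t$-simple.

The graph of a Borel map $\Omega\to\mathbb R^{\mathbb N}$ is analytic. So there is a continuous surjection $\pi:\mathbb N^{\mathbb N}\to\Omega$ for which $\xi\circ\pi$, $f_t\circ\pi$ and $1_F\circ\pi$ are continuous for all $t\in D$ and $F\in\mathcal A_t$.

By closure under increasing unions, we can choose $k_1,k_2,\dots$ successively so that $\pi(C_m)\notin\mathcal S$ for all $m$, where
$$C_m=\{x:x_i\le k_i\text{ for }i\le m\}.$$
The set $C=\bigcap_mC_m$ is compact. For $H\in\mathcal H^0$, the continuous function $g_H=(\xi-c-G(H))\circ\pi$ is positive at some $x^m\in C_m$. A subsequence of $(x^m)$ converges to a point of $C$, so $\max_Cg_H\ge0$.

Separate the convex set $\{g_H|_C\}$ from the open cone of strictly negative continuous functions on $C$. This gives a probability $\mu$ on $C$ with $\int g_H\,d\mu\ge0$ for all $H\in\mathcal H^0$. Its image $P$ under $\pi$ satisfies $E_PG(H)\le E_P\xi-c$ on $\mathcal H^0$.

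The inequality extends to $\bigcup_n\mathcal H_n$ by $L^1(P)$-approximation of the coefficients. It extends to $\mathcal H$ by approximating the dates from the right. ∎

## 3. Reducing iterated limits to one sequence

In this section $f$ is continuous.

A *plan* assigns an integrand $H^{n,s}\in\mathcal H_n$ to each $n$ and each starting time $s\in D_n$. Write $G^n_{s,t}=G_{s,t}(H^{n,s})$.

A *grid process* $V$ is a choice, for each $n$, of a real adapted process indexed by $D_n$. We suppress its dependence on $n$. A process indexed by $D$ is a grid process by restriction.

We call $V$ *hedgeable on* $E\subset\Omega$ if for every *tolerance* $\delta>0$ there is a plan with the following property. For each $\omega\in E$ and all $n\ge n_0(\omega)$,
$$V_t-V_s\le G^n_{s,t}+\delta\qquad\text{for all }s\le t\text{ in }D_n.\tag{4}$$

**Lemma 3.** *Let $V^1\le V^2\le\cdots$ be hedgeable on $E$, and let $\delta>0$. There is a plan such that, for each $\omega\in E$, each $J$ and all large $n$,*
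$$G^n_{s,t}\ge V^J_t-\max_{j\le n}V^j_s-\delta\qquad\text{for all }s\le t\text{ in }D_n.$$

*Proof.* Take a plan for $V^j$ with tolerance $\delta_j=2^{-j-2}\delta$. On the grid $D_n$, call $j\le n$ *trusted at time $t$* if both of the following hold:

* its plan has satisfied (4), with tolerance $\delta_j$, for all pairs of grid times up to $t$;
* every one-step increment of $f$ up to $t$ has norm at most $\delta_j$.

Let $j(t)$ be the largest trusted index, or $0$ if there is none. It is adapted and nonincreasing. At the starting time $s$, and whenever $j(\cdot)$ changes, start the plan of the current index afresh. Hold nothing if the index is $0$.

For $\omega\in E$ and large $n$, the index $J$ is trusted throughout, so $j(\cdot)\ge J$. Suppose we follow index $j$ from time $u$ and switch to $k<j$ at time $v$. Put $v^-=v-2^{-n}$. Since $j$ is trusted at $v^-$ and $k$ is trusted at $v$, our gain on $[u,v]$ is at least $V^j_{v^-}-V^j_u-\delta_j-\delta_k$. Moreover
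$$V^j_{v^-}\ge V^k_{v^-}\ge V^k_v-2\delta_k.$$
So this gain is at least $V^k_v-V^j_u-\delta_j-3\delta_k$.

From the last switch until $t$, inequality (4) applies directly. Summing, the total gain is at least $V_t^{j(t)}-V_s^{j(s)}-4\sum_j\delta_j$. ∎

For a process $W$ indexed by $D$ put
$$\rho_W(\eta)=\sup\{W_t-W_s:\ s,t\in D,\ 0\le t-s\le\eta\}.$$
Let $\mathcal T$ be the class of bounded adapted processes $W$ on $D$ for which there is a negligible set $N$ such that

* $W$ is hedgeable on $\Omega\setminus N$, and
* $\rho_W(\eta)\to0$ as $\eta\downarrow0$ at each point of $\Omega\setminus N$.

The class $\mathcal T$ contains the constants and the processes $G_{0,\cdot}(H)$ for $H\in\bigcup_n\mathcal H_n$. It is closed under finite minima: follow the plan of a process that is smallest at the starting time.

**Lemma 4.** *Let $(W^j)$ be a uniformly bounded sequence in $\mathcal T$, increasing or decreasing in $j$. Outside a negligible set, $\sup_j\rho_{W^j}(\eta)\to0$ as $\eta\downarrow0$.*

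*Proof.* Let $E$ be the complement of the union of the exceptional sets of the $W^j$. Fix rationals $a<b$. An *upcrossing* is an interval $[s,t]$ with endpoints in $D$ such that $W^j_s\le a$ and $W^j_t\ge b$ for some $j$. Let $N_{a,b}$ be the set of points of $E$ with infinitely many disjoint upcrossings. Steps 1–3 show that it is negligible.

*Step 1: a monotone counter.* Fix $m$ and $n$. Along $D_n$ we keep a count $k_t$ and a set $I_t\subset\{1,\dots,m\}$ of marked indices, starting from $0$ and $\varnothing$. At each time $t$ do the following, in order.

1. If a marked $j$ has $W^j_t\ge b$, increase the count by one and erase all marks.
2. Mark every $j\le m$ with $W^j_t\le a$.

Let $\psi$ vanish on $(-\infty,a]$ and have derivative $(x-a)^+\wedge1$. Put
$$\Pi^m_t=\psi(b)k_t+\max_{j\in I_t}\psi(W^j_t),\qquad\max\varnothing=0.$$
The second term is less than $\psi(b)$.

By induction on $t$, the count for $m$ is at most the count for $m+1$, and when they are equal the marks for $m$ are among the marks for $m+1$. Indeed, if the counts are equal and the one for $m$ increases, so does the other. If the count for $m$ has just caught up, its marks are exactly the $j\le m$ with $W^j_t\le a$. It follows that $\Pi^m\le\Pi^{m+1}$.

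*Step 2: $\Pi^m-Q/2$ is hedgeable on $E$*, where $Q$ is computed on $D_n$. Divide the time after the starting time into periods, ending one whenever $(k_t,I_t)$ changes.

For fixed $m$ and $\omega\in E$, the number of periods is bounded independently of $n$ and of the starting time. Indeed, between two increases of the count some $W^j$ with $j\le m$ rises by at least $b-a$, which takes a time bounded below. Between two increases, the set of marks only grows.

Let $[u,v]$ be the $r$-th period. If $I_u=\varnothing$, then $\Pi^m$ is constant on $[u,v]$ and we hold nothing. Otherwise, monotonicity gives $j\in I_u$ with $W^j\ge W^i$ for all $i\in I_u$. For grid times $t\in[u,v]$,
$$\Pi^m_t-\Pi^m_u\le\psi(W^j_t)-\psi(W^j_u).$$
This includes $t=v$, because new marks contribute zero and an increase of the count forces $W^j_v\ge b$.

Let $H$ be the integrand, started at $u$, of a plan for $W^j$ with tolerance $2^{-r}\delta$. Put $K_t=W^j_u+G_{u,t}(H)$ and hold $\psi'(K)H$ during the period. At a given $\omega\in E$ only finitely many plans are ever used. So for large $n$ we have $W^j_t\le K_t+2^{-r}\delta$ in every period. By (2),
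$$\Pi^m_t-\Pi^m_u\le G_{u,t}(\psi'(K)H)+\tfrac12(Q_t-Q_u)+2^{-r}\delta.$$
Summing over periods proves the claim.

*Step 3: $N_{a,b}$ is negligible.* Apply Lemma 3 to $V^m=\Pi^m-Q/2$ with $\delta=1$, noting that $V^m_0=0$. By (1), on $E$, for every $m$ and all large $n$,
$$2\,G\big((H^{n,0}-\bar f)/2\big)\ge\Pi^m_1-\tfrac32.$$
If there are $p$ disjoint upcrossings, the count increases during each of them once $m$ and $n$ are large. Then $\Pi^m_1\ge p\,\psi(b)$. So these gains tend to $+\infty$ on $N_{a,b}$.

*Step 4: conclusion.* Suppose the assertion fails at $\omega\in E$. Then there are $\varepsilon>0$, indices $j_i$, and intervals $[s_i,t_i]$ shrinking to a point $\tau$, such that $W^{j_i}_{t_i}-W^{j_i}_{s_i}\ge3\varepsilon$.

Since $\rho_{W^{j_i}}(0+)=0$, we can remove from $[s_i,t_i]$ a small neighbourhood of $\tau$ with dyadic endpoints that accounts for a rise of less than $\varepsilon$. On one of the at most two remaining intervals, $W^{j_i}$ rises by at least $\varepsilon$.

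These closed intervals avoid $\tau$ and converge to it, so infinitely many of them are pairwise disjoint. By uniform boundedness, infinitely many of those are upcrossings for one rational pair $a<b$. Thus $\omega\in\bigcup_{a<b}N_{a,b}$. ∎

**Lemma 5.** *The class $\mathcal T$ is closed under uniformly bounded monotone limits.*

*Proof.* Let $W^j\to W$ monotonically and put $\rho=\sup_j\rho_{W^j}$, so that $\rho_W\le\rho$. By Lemma 4 there is a set $E$ with negligible complement on which $\rho(0+)=0$ and all $W^j$ are hedgeable. It remains to hedge $W$ on $E$. Fix $\delta>0$.

*Decreasing limits.* Starting at $s$, hold nothing until the first $u\in D_n$, $u>s$, with $W_u>W_s+\delta$. Take the least $j$ with $W^j_u\le W_u+\delta$. From $u$ on, follow a plan for $W^j$ with tolerance $\delta$.

Fix $\omega\in E$. Choose $m$ with $\rho(2^{-m})\le\delta/2$, and then $J$ with $W^J\le W+\delta/2$ on $D_m$. Let $n\ge m$. Necessarily $u-s>2^{-m}$, so the last point $v\le u$ of $D_m$ lies in $(s,u]$. Hence $W_v\le W_u$, and
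$$W^J_u\le W^J_v+\delta/2\le W_v+\delta\le W_u+\delta.$$
Thus $j\le J$, whatever $n\ge m$ and $s$ are. Also $W_u\le W_s+3\delta/2$. For large $n$ and all $t\ge u$ we obtain
$$W_t\le W^j_t\le W^j_u+G^n_{s,t}+\delta\le W_s+G^n_{s,t}+4\delta.$$
Before $u$ the same bound is immediate.

*Increasing limits.* Put $\varepsilon_r=2^{-r}\delta$, $e_0=0$ and $e_r=3(\varepsilon_1+\dots+\varepsilon_r)<3\delta$. Let plan $r$ be given by Lemma 3 for $(W^j)$ and $\varepsilon_r$.

Starting at $s$, let $K_t$ be $W_s$ plus our gain so far, and call $W_t-K_t$ the *deficit*. We alternate runs and pauses, beginning with run 1.

* Run $r$ starts plan $r$ afresh and lasts until the deficit exceeds $4\delta$.
* Pause $r$ holds nothing and lasts until the deficit is at most $e_r$.

Fix $\omega\in E$. During each completed pause, $W$ falls by more than $\delta$. Choose $\eta$ with $\rho(\eta)\le\delta/2$. If $p$ such falls lie in a time window of length $\eta$, then $W$ declines by at least $p\delta/2$ from the start of the first to the end of the last. Since $W$ is bounded, the number of runs is at most some $R=R(\omega)$, independently of $n$ and $s$.

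Choose $m$ with $\rho(2^{-m})\le\varepsilon_R$, and then $J$ with $W\le W^J+\varepsilon_R$ on $D_m$. Take $n\ge m$ so large that the one-step increments of $f$ have norm at most $\delta$ and plans $1,\dots,R$ satisfy the conclusion of Lemma 3 for $J$.

Suppose run $r$ ends at $v$. It began with deficit at most $e_{r-1}$, so
$$K_v\ge W^J_v-e_{r-1}-\varepsilon_r.$$
At the first point $v'\ge v$ of $D_m$,
$$W_{v'}\le W^J_{v'}+\varepsilon_R\le W^J_v+2\varepsilon_R\le K_v+e_r.$$
So the pause ends by $v'$. One step before $v$ the deficit was at most $4\delta$. At $v$ and during the pause it is therefore at most $4\delta+2\rho(2^{-m})+\delta\le6\delta$. This proves (4) with tolerance $6\delta$. ∎

Since $\liminf_jW^j=\sup_j\inf_{k\ge j}\min_{j\le i\le k}W^i$, we have proved the following.

**Proposition 6.** *If $(W^j)$ is a uniformly bounded sequence in $\mathcal T$, then $\liminf_jW^j\in\mathcal T$.*

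## 4. Proofs of the positive results

**Proof of Theorem B.** By scaling $f$ and $\xi$, assume $|f|\le1$. Fatou's lemma gives the inequality "$\ge$".

For the converse, let the real number $c$ exceed the right side. Fix $\varepsilon\in(0,1)$ and put
$$\zeta=\frac{\xi-c-\varepsilon}{1+\varepsilon},\qquad C=\frac1\varepsilon+\|\zeta\|_\infty.$$
Let $\mathcal S$ consist of the sets $B$ for which some $W\in\mathcal T$ satisfies $|W|\le C$ and $W_0\le0$ everywhere, and $W_1\ge\zeta$ on $B$.

Proposition 6 shows that $\mathcal S$ is closed under increasing countable unions. If $c+G(H)\ge\xi$ on $B$ with $H\in\mathcal H_n$, then $W=G_{0,\cdot}(H^{[\varepsilon]})\wedge C$ shows that $B\in\mathcal S$. By Lemma 2 and the choice of $c$, we have $\Omega\in\mathcal S$.

So there are $H^n\in\mathcal H_n$ with $\liminf_nG(H^n)\ge\zeta-\varepsilon$ outside a negligible set $N$. Take $L^n\in\mathcal H_n$ with $G(L^n)\to+\infty$ on $N$. The sequence
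$$(1-\varepsilon)(H^n)^{[\varepsilon]}+\varepsilon(L^n)^{[1]}\in\mathcal H_n$$
is admissible. Its gains tend to $+\infty$ on $N$. Elsewhere their limit inferior is at least
$$\frac{1-\varepsilon}{1+\varepsilon}(\zeta-2\varepsilon)-\varepsilon.$$
This tends to $\xi-c$ uniformly as $\varepsilon\downarrow0$. Hence the left side is at most $c$. ∎

In particular, suppose that $f$ is bounded and continuous and that $\operatorname{Var}(P)=\infty$ for every $P$. With $\xi=0$, the proof gives for each $k$ integrands $H^{k,n}\in\mathcal H_n$ such that $\liminf_nG(H^{k,n})\ge4^k$ everywhere. By (3),
$$\operatorname{Var}(P)=\infty\text{ for all }P\quad\Longrightarrow\quad\Omega\text{ is negligible}.\tag{5}$$

**Proof of Theorem A.** Condition 2 implies condition 1, because gains are bounded in probability under a semimartingale measure.

Assume condition 1. For $R\in\mathbb N$ let $A_R=A\cap\{\sup_t|f_t|\le R\}$, with the trace filtration. A probability on $A_R$ with finite mean variation would induce a semimartingale measure on $\Omega$ carried by $A$. So (5), applied to the space $A_R$, gives $H^{R,n}\in\mathcal H_n$ whose gains tend to $+\infty$ on $A_R$. Extend their coefficients measurably to $\Omega$, keeping them adapted and bounded by $1$.

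Let $f^R$ be the projection of $f$ onto the ball of radius $R+1$. By Lemma 1 and scaling, we may assume that the gains of $H^{R,n}$ against $f^R$ are at least $-1$ at all times and at all points of $\Omega$.

Now set $H^{R,n}$ equal to zero from the first grid time at which $|f|>R$. This changes nothing on $A_R$. For each $\omega$ and all large $n$, the path oscillates by at most $1$ on every grid interval. The gains against $f$ and $f^R$ then agree, for all $R$ at once. Therefore $H^n=\sum_{R=1}^n2^{-R}H^{R,n}$ has both required properties. ∎

**Proof of Theorem C(a).** Take $H^n$ from Theorem A and stop $2+G_{0,\cdot}(H^n)$ when it reaches $0$. On each path this stopping occurs for only finitely many $n$. We obtain nonnegative simple capital processes that start at $2$ and whose final values tend to $+\infty$ on $A$. Multiply them by an arbitrarily small constant. ∎

**The half-line.** Cassese's time set is $\mathbb R_+$. For bounded continuous $f$ on $\mathbb R_+$, exactly one of the following holds: $f$ has finite mean variation on $\mathbb R_+$ under some probability, or a sequence of elementary gains tends to $+\infty$ everywhere.

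The two cases exclude each other by Lemma 1 and Fatou's lemma. Suppose the first fails. Change time to $[0,1)$, and let $f_1$ be the limit of $f$ where it exists and $0$ elsewhere. The set where the limit exists is negligible by (5). Its complement is a countable union of sets on which a coordinate of $f$ upcrosses a rational interval infinitely often. These sets are negligible by Doob's upcrossing strategy. Inequality (3) needs no continuity, so $\Omega$ is negligible. Finally, dropping the last trade changes each gain by a bounded amount.

## 5. Jumps

**Proof of Proposition D.** Let $h=1$ on the rationals and $h=-1$ on the irrationals. Put $I_k=(1-2^{1-k},1-2^{-k})$. Let $\Omega'$ be the set of $(T_k)\in\prod_{k\ge1}I_k$ for which $\sum_kh(T_k)/k$ converges. Set
$$f_t=\sum_{T_k\le t}\frac{h(T_k)}k,\qquad\Omega=\{\omega\in\Omega':\sup_t|f_t|\le2\},$$
with the natural filtration. There is no semimartingale measure, because $h$ is bounded and predictable while $\int_0^th\,df=\sum_{T_k\le t}1/k\to\infty$ as $t\uparrow1$.

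*Claim.* Let $g_n$ be left-continuous functions from an open interval to $[-1,1]$, and let $\varepsilon>0$. Then there are a rational $q$ and an irrational $r$ with $g_n(q)\le g_n(r)+\varepsilon$ for infinitely many $n$.

To prove this, pass to a subsequence that converges at every rational, and let $\alpha$ be the infimum of these limits. If the claim fails, then $\limsup_ng_n(r)\le\alpha-\varepsilon$ for every irrational $r$. By Baire's theorem there are $N$ and an open subinterval, on a dense subset of which $g_n\le\alpha-\varepsilon/2$ for all $n\ge N$. Left continuity extends this bound to the rationals of the subinterval, a contradiction.

Now let $H^n\in\mathcal H$, extended to $\Omega'$. Given $T_1,\dots,T_{k-1}$, the position of $H^n$ at the $k$-th jump is a left-continuous step function $g_n$ of $T_k$. We build a binary tree of histories and indices $n_1<n_2<\cdots$, keeping an infinite reserve of indices.

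At stage $k$, treat each of the $2^{k-1}$ histories in turn. Choose a subinterval of $I_k$ on which $g_{n_1},\dots,g_{n_{k-1}}$ are constant. Apply the claim there, along the reserve, with $\varepsilon=2^{-k}$. Thin the reserve accordingly, and extend the history by $T_k=q$ and by $T_k=r$. After treating all histories, choose $n_k$ from the reserve.

At every node of stage $k$ we then have $g_{n_i}(q)\le g_{n_i}(r)+2^{-k}$ for all $i$. Choose a branch by fair coin tosses. It lies in $\Omega'$ almost surely, and in $\Omega$ with positive probability by Kolmogorov's inequality.

The $k$-th jump contributes to $G(H^{n_i})$ a term bounded by $1/k$ with conditional mean at most $2^{-k}$. Hence $\sup_iE[G(H^{n_i})^+]<\infty$. By Fatou's lemma, $G(H^n)$ does not tend to $+\infty$ everywhere on $\Omega$. ∎

**Remark.** A characterisation by iterated limits survives with jumps. Let $f$ be càdlàg with $|f|\le1$. Let $\mathcal C$ be the smallest class that contains the gains $G(H)\ge-1$ and is closed under sequential limits inferior. Then a semimartingale measure exists if and only if the constant $+\infty$ is not in $\mathcal C$.

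Indeed, if such a measure exists, take $P$ with $\operatorname{Var}(P)<\infty$. Fatou's lemma gives $E_Pg\le\operatorname{Var}(P)$ for all $g\in\mathcal C$. If none exists, apply Lemmas 1 and 2 with $\xi=0$, $c=-2L-1$, and the family of sets on which some member of $\mathcal C$ is at least $L$. Then let $L\to\infty$.

## 6. Proof of Theorem C(b)

### 6.1 The set

For $\ell\ge1$, *round* $\ell$ is the time interval $[2^{-\ell},2^{1-\ell}]$. Rounds with larger numbers thus come earlier. Divide each round into an initial *signal interval* followed by consecutive intervals called *trials* $e=1,2,\dots$. Divide each trial into consecutive *steps* $j=1,2,\dots$, and each step into two halves. Put $p_e=2^{-e-1}$ and $\sigma=\sigma_{\ell,e,j}=2^{-\ell-e-j}$.

Each trial has a *reference strategy* with initial capital $p_e$. In the second half of each step it holds $\sigma^{-1}$ times the sign of the increment of $S$ over the first half. Otherwise it holds nothing. It stops when its capital reaches $0$ or $1$. The trial is *won* if the capital reaches $1$ during some step, and *lost* otherwise.

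A round is *active* if $S$ has a nonzero increment over its signal interval. It is *won* if one of its trials is won. Define the Borel set
$$A=\{\text{infinitely many rounds are active, and every active round is won}\}.$$

Under a local martingale measure, a round is won with conditional probability at most $\sum_ep_e=1/2$, given the path up to the end of its signal interval. Consider the event that at least $N$ of the rounds $1,\dots,L$ are active and all active ones among them are won. It has probability at most $2^{-N}$. Each path of $A$ lies in this event for all large $L$. Hence $A$ is null.

### 6.2 Probabilities carried by $A$

A *toss* is a copy, rescaled in time, of a fixed continuous martingale in $[-1,1]$ that starts at $0$ and ends at $\pm1$.

A *stake sequence* for trial $e$ is a finite nonincreasing sequence $a=(a_1,\dots,a_J)$ of powers of $2$ with $a_1\le p_e$. It defines a law $\mu_a$ for the increments of $S$ in that trial. In each half of step $j\le J$, the path makes an independent toss multiplied by $\sigma a_j$. Afterwards it is constant.

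Let $\theta_j$ be the product of the two signs in step $j$. The reference capital after step $j$ is
$$M_j=M_{j-1}+a_j\theta_j1_{\{0<M_{j-1}<1\}},\qquad M_0=p_e.$$
There is no overshoot, since $M_{j-1}$ is a multiple of $a_j$. Almost surely, the trial is won exactly when $M_J=1$. Call $a$ *proper* if this has probability at least $p_e/2$. Sufficiently long constant sequences are proper.

A *letter* is a tuple $(\ell,a^1,\dots,a^m)$, where $1\le m\le\ell$ and $a^e$ is proper for trial $e$. Its *shape* is $(\ell,m)$. It prescribes the following independent pieces in round $\ell$:

* a toss multiplied by $2^{-\ell}$ on the signal interval;
* the law $\mu_{a^e}$ conditioned on losing, in each trial $e<m$;
* the law $\mu_{a^m}$ conditioned on winning, in trial $m$;
* no movement afterwards.

A *word* is a sequence of letters with strictly increasing round numbers, so it is read backwards in time. Its shape is the sequence of shapes of its letters. Let $Y$ be the set of infinite words.

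For $y\in Y$, let $P_y$ be the law under which $S_0=0$, the rounds of $y$ are independent and as prescribed, and $S$ is constant on every other round. The oscillation in round $\ell$ is at most $3\cdot2^{-\ell}$. So $P_y$ is a law on continuous paths, and $P_y(A)=1$. The map $y\mapsto P_y$ is weakly continuous for the product topology on $Y$, the countable set of letters being discrete.

### 6.3 Forcing a win against one strategy

**Lemma 7.** *Let $X$ be a simple capital process with values in $[0,1]$. Let $\nu$ be any law for the path up to the start $t$ of a trial, and let $\varepsilon>0$. There is a proper stake sequence $a$ with the following property. If the path is continued independently by $\mu_a$ conditioned on winning, the expectation of $X$ at the end of the trial is at most $E_\nu X_t+\varepsilon$.*

*Proof.* Let $p$ be the initial reference capital and let $\eta\le p/2$ be a power of $2$. Let $B_j$ be the event that a trading time of $X$ lies in the interior of step $j$. It is determined by the path up to the end of that step.

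Define an infinite sequence of stakes recursively, with unconditioned tosses. Call step $j$ *busy* if $\Pr(B_j)>\eta^2$. Put $a_j=2^{-r}\eta$, where $r$ is the number of busy steps before $j$.

This defines a law on continuous paths. If infinitely many steps were busy, $X$ would trade infinitely often with positive probability. So $a_j$ is eventually constant. Truncate the sequence at the first $J$ with $\sum_{j\le J}a_j^2\ge1/\eta$. Separating busy steps from the others gives
$$\sum_{j\le J}a_j^2\Pr(B_j)\le\tfrac43\eta^2+\eta^2\cdot\tfrac2\eta\le4\eta.\tag{6}$$
Also $\sum_{j\le J}a_j^2\Pr(0<M_{j-1}<1)\le1$. Therefore $\Pr(0<M_J<1)\le\eta$ and $\Pr(M_J=1)\ge p-\eta$. In particular, $a$ is proper.

Condition on the information at the start of step $j$. Let $\beta$ be the conditional probability of $B_j$, and let $\Delta$ be the increment of $X$ over the step. We claim that, conditionally,
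$$|E\,\theta_j\Delta|\le3\sqrt\beta\,\|\Delta\|_2.\tag{7}$$

This is immediate if $\beta>1/4$. Otherwise, let $U$ be the gain from keeping the initial position throughout the step. It is a multiple of the sum of the two signs, so $E\,\theta_jU=0$. We have $\Delta=U$ outside $B_j$. With probability $1/2$ the variable $U^2$ equals $2EU^2$, so $E\Delta^2\ge EU^2/2$. Now (7) follows from the Cauchy–Schwarz inequality applied to $\theta_j(\Delta-U)1_{B_j}$.

During the trial, $X$ is a bounded martingale, so the expected squares of its increments sum to at most $1$. Let $X'$ be its value at the end of the trial. By (6), (7) and the Cauchy–Schwarz inequality,
$$E[X'1_{\{M_J=1\}}]\le E[X'M_J]\le pE_\nu X_t+6\sqrt\eta.$$
Divide by $\Pr(M_J=1)\ge p-\eta$ and take $\eta$ small. ∎

### 6.4 A category lemma

Below, $g$ and $h$ denote nondecreasing functions from $\mathbb N$ to $\mathbb N$. A word with shapes $(\ell_i,m_i)$ is *$g$-sparse after $x$* if, with $\ell_0=x$,
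$$\ell_i>\ell_{i-1}\quad\text{and}\quad\ell_i\ge g(\max\{\ell_{i-1},m_i\})\qquad\text{for all }i.$$
For a finite word or shape $u$, let $\ell(u)$ be its largest round number, with $\ell(\varnothing)=0$. For a finite word $u$ put
$$[u,g]=\{uz\in Y:\ z\text{ is }g\text{-sparse after }\ell(u)\}.$$
A finite word *fits* $[u,g]$ if it equals $uw$ with $w$ $g$-sparse after $\ell(u)$.

The sets $[u,g]$ are nonempty and form a base for a topology on $Y$ that is finer than the product topology. We use this topology from now on. It is a Baire topology: if basic sets $[u_i,g_i]$ decrease and the words $u_i$ strictly extend one another, their limit word lies in all of them.

A *request* for a letter of shape $(\ell,m)$, with $m<\ell$, has two possible results. If it is *granted*, that letter is delivered. Otherwise some letter of round $\ell$ with at most $m+1$ trials is delivered. We assume only that, given the earlier results, the request is granted with probability at least $q_m=p_m/4$.

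A *scheme* is a finite decision tree of requests with decreasing round numbers, branching only on whether requests are granted. Running it delivers a finite word.

**Lemma 8.** *Let $\mathcal D$ be a family of basic sets with dense union, and let $\varepsilon>0$. There are a finite $\mathcal D_0\subset\mathcal D$ and a scheme whose delivered word fits a member of $\mathcal D_0$ with probability at least $1-\varepsilon$.*

*Proof.* Call a finite shape $v$ *reachable* if, for every $\varepsilon>0$ and every $h$, there is a scheme with these properties.

* Every word it can deliver is $h$-sparse after $\ell(v)$.
* Some leaves carry a label $(u,B)$, where $u$ is a word of shape $v$ and $B\in\mathcal D$. For every word $w$ that can be delivered at such a leaf, $uw$ fits $B$.
* A labelled leaf is reached with probability at least $1-\varepsilon$.

It suffices to show that the empty shape is reachable. If $[u,g]\in\mathcal D$, the scheme with no requests shows that the shape of $u$ is reachable.

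We claim that $v$ is reachable if, for some $m$, its extension by $(\ell,m)$ is reachable for infinitely many $\ell$. Given $\varepsilon$ and $h$, choose $R$ with $(1-q_m/2)^R\le\varepsilon$. For $r=1,\dots,R$ make the following choices in turn.

1. Let $x_r$ be the maximum of $\ell(v)$ and all round numbers used in earlier choices.
2. Let $h_r$ be the maximum of $h$ and all functions $g$ occurring in labels of earlier schemes.
3. Choose $\ell^r>\max\{x_r,m\}$ with $\ell^r\ge h_r(\max\{x_r,m+1\})$, such that the extension of $v$ by $(\ell^r,m)$ is reachable.
4. Choose a scheme $\Sigma_r$ for this extension, with parameters $1/2$ and $h_r$.

Now make attempts in the order $R,R-1,\dots,1$. Attempt $r$ runs $\Sigma_r$. If this ends with a label $(ub,B)$, where $b$ is the last letter, request $b$. If the request is granted, stop with label $(u,B)$. In all other cases pass to the next attempt.

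Each attempt succeeds with conditional probability at least $q_m/2$. By downward induction on $r$, the word delivered by attempts $R,\dots,r$ is $h_r$-sparse after $x_r$. This gives the first and third properties.

For the second, suppose attempt $r$ succeeds. The delivered word is $bww'$, where $ubw$ fits $B=[u',g]$ and $w'$ comes from attempts $R,\dots,r+1$. If $r<R$, then $h_{r+1}\ge g$ and $x_{r+1}\ge\ell(ubw)$. So $ubww'$ fits $B$, and the claim is proved.

Suppose now that the empty shape is not reachable. By the claim, for every unreachable $v$ and every $m$, the extension of $v$ by $(\ell,m)$ is unreachable for all large $\ell$. For each $x$, only finitely many pairs $(v,m)$ satisfy $\max\{\ell(v),m\}\le x$. So there is one function $g$ such that all initial segments of all words in $[\varnothing,g]$ have unreachable shapes.

By density, one of these initial segments is a word $u$ with $[u,g']\in\mathcal D$ for some $g'$. Its shape is reachable, a contradiction. ∎

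### 6.5 End of the proof

Suppose $\overline P(A)<1$. Then there are nonnegative simple capital processes $X^n$ with $X^n_0=\lambda<1$ and $\liminf_nX^n_1\ge1$ on $A$. Stop them when they reach $1$. Choose $\varepsilon\in(0,1)$ with
$$\lambda+2\varepsilon<(1-\varepsilon)^2.$$

The sets
$$Y_N=\{y:\ E_{P_y}X^n_1\ge1-\varepsilon\text{ for all }n\ge N\}$$
are Borel and increase to $Y$. So the basic sets in which some $Y_N$ is comeagre have dense union. Apply Lemma 8 to this family. Choose $N$ such that $Y_N$ is comeagre in every member of $\mathcal D_0$, and put $X=X^N$. The set $Z=\bigcup_{B\in\mathcal D_0}(B\setminus Y_N)$ is meagre.

For finite words $ub$ and $wb$ with the same last letter, the map $ubz\mapsto wbz$ is a homeomorphism between open subsets of $Y$. There are countably many such maps. Hence the words that can be moved into $Z$ by replacing a finite prefix form a meagre set. Choose $z\in[\varnothing,g^*]$ outside this set, where $g^*$ is the maximum of the functions occurring in $\mathcal D_0$.

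Let $z^k$ be $z$ with its first $k$ letters removed, and let $t_k$ be the end of its latest round. Then $t_k\to0$. Fix $k$ so large that the $k$-th round number of $z$ exceeds all round numbers of the scheme, and
$$E_{P_z}X_{t_k}\le\lambda+\varepsilon.$$
If a delivered word $w$ fits some $B\in\mathcal D_0$, then $wz^k\in B\setminus Z\subset Y_N$.

Construct a random path as follows. Use $P_z$ up to time $t_k$. Then run the scheme, keeping the path constant outside the requested rounds. Carry out a request for $(\ell,a^1,\dots,a^m)$ in this way.

1. Make the signal toss.
2. Play the trials with the *unconditioned* laws $\mu_{a^1},\dots,\mu_{a^m}$ until the first win.
3. If all $m$ trials are lost, force a win in trial $m+1$ by Lemma 7. Take for $\nu$ the law of the past conditional on the wins and losses since $t_k$.

After the win, keep the path constant for the rest of the round. The stake sequences played form the delivered letter. The request is granted when the first win occurs in trial $m$. This has probability at least $\frac{p_m}{2}\prod_{e<m}(1-p_e)\ge q_m$.

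The process $X$ is a bounded martingale during the signal tosses and the unconditioned trials. The number of forced trials is bounded, so we can choose their errors in Lemma 7 to total at most $\varepsilon$. Thus
$$EX_1\le\lambda+2\varepsilon.$$

On the other hand, given all wins and losses since $t_k$, the path has law $P_{wz^k}$, where $w$ is the delivered word. With probability at least $1-\varepsilon$ we have $wz^k\in Y_N$. Hence $EX_1\ge(1-\varepsilon)^2$, a contradiction. Therefore $\overline P(A)=1$. ∎

## References

1. D. Bartl, M. Kupper, A. Neufeld, *Pathwise superhedging on prediction sets*, Finance Stoch. 24 (2020); arXiv:1711.02764.
2. D. Bartl, M. Kupper, D. J. Prömel, L. Tangpi, *Duality for pathwise superhedging in continuous time*, Finance Stoch. 23 (2019); arXiv:1705.02933.
3. J. E. Baumgartner, P. Dordal, *Adjoining dominating functions*, J. Symbolic Logic 50 (1985).
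4. M. Beiglböck, A. M. G. Cox, M. Huesmann, N. Perkowski, D. J. Prömel, *Pathwise superreplication via Vovk's outer measure*, Finance Stoch. 21 (2017); arXiv:1504.03644.
5. M. Beiglböck, P. Siorpaes, *Pathwise versions of the Burkholder–Davis–Gundy inequality*, Bernoulli 21 (2015).
6. G. Cassese, *Finitely additive supermartingales*, J. Theoret. Probab. 21 (2008); arXiv:0801.1262.
7. P. Cheridito, M. Kiiski, D. J. Prömel, H. M. Soner, *Martingale optimal transport duality*, Math. Ann. 379 (2021); arXiv:1904.04644.
8. C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
9. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
10. N. Perkowski, D. J. Prömel, *Pathwise stochastic integrals for model free finance*, Bernoulli 22 (2016); arXiv:1311.6187.
11. V. Vovk, *Continuous-time trading and the emergence of probability*, Finance Stoch. 16 (2012); arXiv:0904.4364.
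12. V. Vovk, *Another example of duality between game-theoretic and measure-theoretic probability*, arXiv:1608.02706.
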